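# Gaussian Orthogonal Ensemble statistics of Small-World networks and the range of their deformed ensemble description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the spectra of Small-World (SW) networks follow the Gaussian Orthogonal Ensemble (GOE) at short range and the Deformed GOE (DGOE) at long range. We prove that a single Watts-Strogatz network with $N$ vertices, mean degree $k$ and rewiring probability $p$ has energy-averaged GOE bulk statistics whenever $kp\to\infty$, however slowly, and $k^2p/N\to0$. This follows from a universality theorem for an arbitrary symmetric matrix with a limiting spectral distribution, deformed by sparse random shortcuts. We also prove that, for small $kp$, no DGOE of bounded coupling reproduces the spectral rigidity over ranges proportional to $N$.

## Introduction

The construction of Watts and Strogatz [1] is the standard model of a sparse network with short paths and high clustering. Its eigenvalue fluctuations have long been compared with Random Matrix Theory. Bandyopadhyay and Jalan [2] observed GOE spacings after very little rewiring. De Carvalho, Jalan and Hussein [3] fitted the rigidity $\Delta_3$ with the DGOE. They proposed a mapping from $p$ to the DGOE coupling, with the GOE recovered once enough edges are rewired. These conclusions are numerical. To our knowledge, the closest theorem for the model is the global semicircle law of Meunier and O'Rourke [4], valid for $kp\to\infty$ and $k/N\to0$.

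More is known for graphs without geometry. Bourgade and Huang [5] showed that loop equations characterize the GOE bulk process. Universality has been proved for regular graphs of fixed degree [6] and, by Bourgade, Cipolloni, Henheik, Huang and Knowles [7], for Erdős-Rényi graphs of arbitrarily slowly diverging degree at a random energy. For sparse matrices with a diagonal deformation there is a local law [8]. None of these covers the SW network, whose underlying lattice may contain almost all of the edges.

In the present paper we treat the lattice as an arbitrary deformation. We use the criterion of [5] and, as in [7], a random energy and a Gaussian comparison for one row. The main new step is a delocalization estimate (Lemma 2) that needs no local law and no information about the lattice.

## Small-World networks

Place $N$ vertices on a ring and join each to its $k$ nearest neighbors, with $k$ even. Each vertex *owns* the $k/2$ edges on its right. The edges are visited in a fixed order. Independently with probability $p$, an edge keeps its owner and moves its other end to a uniformly chosen vertex that is neither the owner nor currently adjacent to it. If there is no such vertex, the edge stays. A moved edge is a *shortcut*, and its new end is its *target*.

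Put $d=kp/2$, and let vertex $v$ own $n_v$ shortcuts, with targets $y_{vr}$. The adjacency matrix $A$ gives $H=A/\sqrt d$ in the form

$$H=H_0+H_1,\qquad H_1=\sum_v\big(e_vx_v^T+x_ve_v^T\big),\qquad x_v=\frac1{\sqrt d}\sum_{r=1}^{n_v}e_{y_{vr}},\tag{1}$$

where $H_0$ contains the edges that were not moved. Our main regime is

$$kp\to\infty,\qquad k^2p/N\to0.\tag{2}$$

It allows $p\to0$ with $k$ growing arbitrarily slowly, so it includes sparse and highly clustered networks.

## The deformed ensemble: Gaussian and sparse couplings

The DGOE of [3] is a real symmetric matrix with independent centered Gaussian entries, of variance $1/2$ on the diagonal and $\lambda^2/4$ off it. Its scaled coupling is $\Lambda=N\lambda^2$.

For the sparse counterpart, take (1) with any deterministic real symmetric $H_0$ and deterministic $n_v$. The targets of $v$ are distinct and differ from $v$. We assume:

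- **(A1)** The eigenvalue distribution of $H_0$ converges weakly to a probability measure $\nu$.
- **(A2)** $d\to\infty$, $d^2/N\to0$ and $N^{-1}\sum_v|n_v/d-1|\to0$.
- **(A3)** $N^{-1}\sum_v\mathbb E\epsilon_v\to0$. Here $\epsilon_v$ is the total variation distance between the law of the targets of $v$, given all other targets, and that of independent uniform vertices different from $v$.

Let $\rho$ and $m$ be the density and Stieltjes transform of the free convolution of $\nu$ with the semicircle law of variance 2. By Biane [9], $m$ is bounded and continuous up to the real axis, and analytic on the *bulk* $\{\rho>0\}$.

We check that in regime (2) the SW network satisfies these assumptions in probability, after conditioning on which edges are rewired. Pass to a subsequence with $p\to p_0$.

For (A1), the centered part of $H_0$ has independent entries bounded by $d^{-1/2}$, and the variances in each row sum to $2(1-p)$. Its limit is the semicircle law of variance $2(1-p_0)$ [10]. The ring has eigenvalues $\sin[(k+1)\pi j/N]/\sin(\pi j/N)-1$. Thus $\mathbb EH_0$ is a matrix of rank $o(N)$ plus one of norm $o(1)$, and does not affect the limit. Assumption (A2) holds because $n_v$ is binomial with mean $d$.

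For (A3), let $r_a$ count the shortcuts with target $a$. The degree of $a$ never exceeds $k+r_a$. Until some degree reaches $N/2$, each shortcut hits $a$ with probability at most $3/N$. Hence $r_v/d$ is tight, and $\max_a r_a\le N/4$ with probability $1-o(1)$.

An admissible list of all targets has probability $\prod(N-1-\deg)^{-1}$, with one factor per shortcut, where $\deg$ is the owner's current degree. Fix the targets of all owners except $v$. Any distinct targets for $v$ that avoid its ring neighbors and the owners of shortcuts into $v$ are admissible. Changing the targets of $v$ alters at most $n_vk$ factors, each by a factor $1+O(1/N)$. Therefore $\epsilon_v=O(n_v(k+r_v)/N)$, which tends to zero in probability by (2).

## Results and Proofs

Let $E_a,u_a$ be the eigenvalues and eigenvectors of $H$. The unfolded spectrum around $E$ is
$$\Xi_E=\sum_a\delta_{N\rho(E)(E_a-E)}.$$
Write $\mathrm{Sine}_1$ for the GOE bulk process with unit mean spacing.

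**Theorem 1.** *Assume (A1)–(A3). For every probability density $f$ carried by the bulk and every bounded, vaguely continuous function $\Psi$ of a point configuration,*

$$\int\Psi(\Xi_E)f(E)\,dE\longrightarrow\mathbb E\,\Psi(\mathrm{Sine}_1)\quad\text{in probability.}\tag{3}$$

**Theorem 2.** *In regime (2), the limit (3) holds for $A/\sqrt{kp(2-p)}$ with $\rho(E)=\sqrt{4-E^2}/2\pi$. The empirical distribution of unfolded spacings in any compact bulk interval converges in probability to the GOE law. So does the distribution over $E$ of the least-squares deviation defining $\Delta_3(L)$, for every fixed $L$.*

For long ranges, let $\mathcal N(E)$ be the staircase function and $\bar{\mathcal N}$ its ensemble average. On an energy interval $I$ we use the rigidity

$$\Delta_3(I)=\mathbb E\min_{B_1,B_2}\frac1{|I|}\int_I\big[\mathcal N(E)-B_1\bar{\mathcal N}(E)-B_2\big]^2dE .$$

**Theorem 3.** *For the SW network with $N\ge4$, any $k,p$ and any $I$,*
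$$\Delta_3(I)\le Nkp+(1+2k^2p)^2.$$
*For the DGOE with $\Lambda\le\Lambda_0$ and a fixed interval $I$, one has $\Delta_3(I)\ge c(I,\Lambda_0)N$ for large $N$, with $c(I,\Lambda_0)>0$.*

We use the following theorem of [5]. Let $s$ be a random Herglotz function whose representing measure is a locally finite sum of unit point masses, and put $s(\bar w)=\overline{s(w)}$. Suppose its values have all moments and, for all $q\ge1$ and nonreal $w_1,\dots,w_q$,

$$\mathbb E\Big[\big(s(w_1)^2+1+s'(w_1)\big)\prod_{j\ge2}s(w_j)+2\sum_{j\ge2}\partial_{w_j}\frac{s(w_1)-s(w_j)}{w_1-w_j}\prod_{l\ge2,\,l\ne j}s(w_l)\Big]=0.\tag{4}$$

Then its poles form the GOE bulk process of intensity $1/\pi$.

**Conventions.** Until the end of the proof of Theorem 1, $E$ is a standard Cauchy variable and $v$ is a uniform vertex, independent of each other and of $H$. Put
$$G(z)=(H-z)^{-1},\qquad s(w)=N^{-1}\mathrm{Tr}\,G(E+w/N).$$
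The product $a\cdot b$ is bilinear. We often use the Ward identity $\|Ga\|^2=\mathrm{Im}(a\cdot Ga)/\mathrm{Im}\,z$ for real $a$. The parameters $R,\ell$ stay fixed as $N\to\infty$. Constants $C,c$ do not depend on $N,R,\ell$, but may depend on $w$ and on test functions.

Averaging a bounded harmonic function of $z=E+\zeta$ over $E$ gives its value at $i+\zeta$. Let $\mu$ be a real measure not depending on $E$, with Stieltjes transform $S_\mu$ and norm $\|\mu\|=\int(1+t^2)^{-1/2}d|\mu|$. For $\mathrm{Im}\,\zeta>0$ and $|\zeta|\le1/2$,

$$\mathbb E_E|\mathrm{Im}\,S_\mu|\le C\|\mu\|,\qquad \mathbb P_E(|S_\mu|>u)\le \frac{C\|\mu\|}u,\qquad \mathbb E_E|S_\mu|^2\le C\|\mu\|^2+2\mathbb E_E(\mathrm{Im}\,S_\mu)^2.\tag{5}$$

For the second bound, averaging $\mathrm{Re}[g/(g+iu)]$ gives $\mathbb P_E(|g|>u)\le4|g(i+\zeta)|/u$ for any Herglotz function $g$. For the third, average $(S_\mu-S_\mu(i+\zeta))^2$.

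**Lemma 1.** *The eigenvalue distribution of $H$ converges in probability to $\rho$. On the event that $E$ is in the bulk,*

$$\frac1{2N}\mathrm{Tr}\,H_1G(E+w/N)-|m(E)|^2+2s(w)\,\mathrm{Re}\,m(E)\to0\quad\text{in probability.}$$

*Proof.* Reveal the rows one at a time. By (A2) and (A3), they can be coupled to independent rows $x_v'$, each with a Poisson($d$) number of independent uniform targets, so that $N^{-1}\sum_v\mathbb E\|x_v-x_v'\|\to0$ (compare [4]). This changes $H_1$ by $o(N)$ in trace norm, as does subtracting the new mean.

The entries above the diagonal are now independent, with variance $2/(N-1)$ and third absolute moment $O(d^{-1/2}/N)$. Consider a normalized trace of a product of resolvents of $H$ and $H_1$ at fixed nonreal points. Its first three derivatives in any entry are $O(1/N)$. Lindeberg replacement [11] therefore makes $H_1$ Gaussian with error $o(1)$.

Truncating $H_0$ costs an arbitrarily small fractional rank, so asymptotic freeness [12] applies. These traces converge to those of the pair $(h_0+\sigma,\sigma)$, where $h_0$ has law $\nu$ and $\sigma$ is a free semicircular element of variance 2. By Stone-Weierstrass and tightness, the convergence extends to bounded continuous functions. This proves the first claim.

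Let $\tau$ be the limiting trace and $\mathcal G=(h_0+\sigma-z)^{-1}$, with $z=t+i\eta$. The Schwinger-Dyson identity $\tau(\sigma P)=2(\tau\otimes\tau)(\partial P)$ [12], with $\partial\mathcal G=-\mathcal G\otimes\mathcal G$, gives

$$\tau(\sigma\mathcal G)=-2m^2,\qquad\tau(\sigma\mathcal G\sigma\mathcal G^*)=2|m|^2+16(\mathrm{Re}\,m)^2\,\mathrm{Im}\,m/\eta .\tag{6}$$

Put $\theta=-4\,\mathrm{Re}\,m$ on the real axis, so that $-2m^2$ is the Stieltjes transform of $\theta\rho$. Let $Y=\phi(H_1)$, where $\phi\in C_c(\mathbb R)$ is the identity on $[-3,3]$. Since $N^{-1}\mathrm{Tr}H_1^2$ is bounded, $Y-H_1$ has trace norm $o(N)$ in probability. As in quantum ergodicity arguments, we work in the eigenbasis of $H$ and bound

$$\sum_aY_{aa}^2\le\sum_{a,b}\frac{4\eta^2Y_{ab}^2}{(E_a-E_b)^2+4\eta^2}=\frac\eta\pi\int\mathrm{Tr}(YGYG^*)\,dt .$$

The integrand, with its prefactor, is dominated by $C\,\mathrm{Im\,Tr}\,G$. Let $N\to\infty$ and then $\eta\to0$. By (6), $N^{-1}\sum_aY_{aa}^2\le\int\theta^2\rho+o(1)$ in probability. Both $N^{-1}\sum_aY_{aa}\theta(E_a)$ and $N^{-1}\sum_a\theta(E_a)^2$ tend to $\int\theta^2\rho$. Expanding the square, we get

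$$N^{-1}\sum_a|u_a\cdot H_1u_a-\theta(E_a)|\to0.$$

By (5), we may thus replace $u_a\cdot H_1u_a$ by $\theta(E_a)$ in $N^{-1}\mathrm{Tr}H_1G$. Since $\theta$ is smooth near $E$, the result is, up to $o(1)$,

$$\theta(E)s(w)+\int\frac{\theta(t)-\theta(E)}{t-E}\rho(t)\,dt .$$

The integral equals $-2m(E)^2-\theta(E)m(E)=2|m(E)|^2$. ∎

**Removing a vertex.** At a cost $o(1)$ in probability, we may take the targets $y_1,\dots,y_n$ of $v$ to be independent and uniform, with $n/d=1+o(1)$. Let $\mathcal F$ be generated by $E$, $v$ and all other targets. Let $\Gamma$ be the resolvent of $H$ with $v$ deleted, extended by zero.

The off-diagonal part of column $v$ is $h=b+x$, where $x=x_v$. Both $b$ and $\Gamma$ are $\mathcal F$-measurable. With $\beta=\Gamma h$, the Schur complement formulas read

$$g:=-\frac1{G_{vv}}=z-H_{vv}+h\cdot\Gamma h,\qquad Ge_v=G_{vv}(e_v-\beta),\qquad Ge_j=\Gamma e_j-\beta_jGe_v\quad(j\ne v).\tag{7}$$

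In particular, $\|\beta\|^2\le|g|/\mathrm{Im}\,z$.

Let $\mathbf e$ be the constant unit vector on the remaining vertices, and put $U_B=d^{-1}\sum_{r\ne r'}B_{y_ry_{r'}}$. For an $\mathcal F$-measurable vector $a$ and symmetric matrix $B$, the variances given $\mathcal F$ satisfy

$$\mathrm{Var}(x\cdot a)\le C\|a\|^2/N,\qquad\mathrm{Var}\,U_B\le C\big(\|B\|_{HS}^2+d\|B\mathbf e\|^2\big)/N^2.\tag{8}$$

The corresponding means are $O(\sqrt{d/N})\,\mathbf e\cdot a$ and $O(d/N)\,\mathbf e\cdot B\mathbf e$.

**Lemma 2.** *For $R\ge1$ and $\ell\ge R^6$,*
$$\mathbb P\big(|G_{vv}(E+i\ell/N)|>R\big)\le CR^{-2}+o(1).$$

A large $G_{vv}$ would make column $v$ of $G$ stand out among randomly sampled columns, and exchangeability limits how often this happens. The idea is related to the fluctuation and resonance arguments on trees in [13]. We compare exterior products of columns, because antisymmetry forces them to fluctuate although the edges carry no random signs.

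*Proof.* We may assume $R$ is large. Sample independent uniform vertices $J=(j_1,\dots,j_M)$ different from $v$. Define

$$\omega(j,l)=Ge_j\wedge Ge_l,\qquad\omega'(j,l)=\Gamma e_j\wedge\Gamma e_l,$$
$$S=\sum_t\|\omega(v,j_t)\|^2,\qquad T=\sum_{t,t'}\|\omega'(j_t,j_{t'})\|^2.$$

*Step 1: exchangeability.* By (7),
$$\omega(j,l)=\omega'(j,l)-\beta_j\omega(v,l)+\beta_l\omega(v,j).$$
Let $\Sigma$ be the sum of $\|\omega\|^2$ over ordered pairs from $(v,J)$. Then $\Sigma\le2S+3T+6S\sum_t|\beta_{j_t}|^2$. On $\{|g|\le1\}$, the last sum has conditional mean at most $2M/\ell$. Since $(v,J)$ is exchangeable up to total variation $o(1)$, we have $\mathbb E[S/\Sigma]\le1/(M+1)+o(1)$. Hence

$$\mathbb P(|g|\le1,\ S\ge T)\le11/M+2M/\ell+o(1).\tag{9}$$

*Step 2: a resampling that nearly preserves $g$.* Call $y$ *tame* if $|\Gamma_{yy}|\le d^{1/4}$. By (5), a uniform vertex is tame with probability $1-o(1)$. Draw independent copies $y_r'$ of the targets. When $y_r$ and $y_r'$ are both tame, exchange them according to an independent fair coin. The new row, marked by a tilde, has the same law as the old one given $\mathcal F$ and $J$. We have

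$$\tilde g-g=2(\tilde x-x)\cdot\Gamma b+\frac1d\sum_r\big(\Gamma_{\tilde y_r\tilde y_r}-\Gamma_{y_ry_r}\big)+\big(\tilde U_\Gamma-U_\Gamma\big).$$

All three terms are centered given $\mathcal F$. The second has variance $O(d^{-1/2})$. By (5) and (8), the third has mean square at most $C/\ell$.

For the first, note that $\mathrm{Im}\,b\cdot\Gamma b\le2|g|+2\,\mathrm{Im}\,x\cdot\Gamma x$ and $\mathbb E\,\mathrm{Im}\,x\cdot\Gamma x\le C$. So on $\{|g|\le1\}$, the $\mathcal F$-measurable event $\{\mathrm{Im}\,b\cdot\Gamma b\le R^2\}$ fails with probability at most $C/R^2$. Where it holds, the first term has variance at most $CR^2/\ell$. Chebyshev's inequality gives

$$\mathbb P(|g|<1/R,\ |\tilde g|>2/R)\le CR^{-2}+CR^4/\ell+o(1).\tag{10}$$

*Step 3: the resampling moves the column.* By (7), $S=\|Z\|^2/|g|^2$, where $Z=\big((e_v-\beta)\wedge\Gamma e_{j_t}\big)_{t\le M}$. Put
$$D_r=\big(\omega'(y_r',j_t)-\omega'(y_r,j_t)\big)_{t\le M}.$$
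Then $Z-\tilde Z$ is $d^{-1/2}$ times the sum of $D_r$ over the exchanged indices.

Let $Q=\sum_{r\le M}\|D_r\|^2$. It involves $3M$ sampled vertices, which are exchangeable given $\mathcal F$. Let $T_*$ be the sum of $\|\omega'\|^2$ over their ordered pairs, so that $T\le T_*$ and $Q\le T_*$. Apply

$$\|a_1+a_2\|^2+\|a_2+a_3\|^2+\|a_3+a_1\|^2\ge\|a_1\|^2+\|a_2\|^2+\|a_3\|^2$$

to $\omega'(j,l),\omega'(l,y),\omega'(y,j)$. By antisymmetry, the left side consists of differences of the kind that occur in $Q$. Thus the average of $Q$ over relabelings of the sample is at least $M^2T_*/(3M)^2=T_*/9$. It follows that $\mathbb P(Q\ge T/18\mid\mathcal F)\ge1/18$.

Call $J$ *good* if $\mathbb P(Q\ge T/18\mid\mathcal F,J)\ge1/36$. Given $\mathcal F$, this event has probability at least $1/36$ and is independent of $g$.

Split the indices $r\le n$ into blocks of length $M$. For good $J$, the law of large numbers shows that, outside probability $o(1)$, at least $1/40$ of the blocks contain only tame vertices and have $\sum\|D_r\|^2\ge T/18$. On this event the mean of $\|Z-\tilde Z\|^2$ over the coins is at least $cT/M$. The fourth moment is at most three times the square of that mean, as for any Rademacher sum in Hilbert space. The Paley-Zygmund inequality yields absolute constants $c_1,c_2>0$ with

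$$\mathbb P\big(|g|<1/R,\ \|Z-\tilde Z\|^2\ge c_1T/M\big)\ge c_2\,\mathbb P(|g|<1/R)-o(1).\tag{11}$$

*Step 4.* Choose $M=\lfloor c_1R^2/16\rfloor$. If the event in (11) occurs and $|\tilde g|\le2/R$, then $\max(S,\tilde S)\ge c_1R^2T/(16M)\ge T$. Applying (9) to both rows and adding (10) proves the lemma. ∎

**Lemma 3.** *Let $R$ be large, $z=E+w/N$, and $a=e_v$ or $x_v$. The spectral sum for $a\cdot Ge_v$ splits, independently of $E$, as $\varphi+S_\mu$, with*

$$\mathbb E|\varphi|^2\le CR^7,\qquad\mathbb E\|\mu\|\le CR^{-1/3}+o(1).$$

*For $a=e_v$, also $\mathrm{Im}\,\varphi\le CR^7$. The same bounds hold for $\Gamma_{yy}$ with $y$ uniform, with a splitting determined by the minor.*

*Proof.* First take $z=E+i\eta$ with $\eta=R^6/N$, and write $\gamma=G_{vv}$. Integrating Lemma 2 over thresholds up to $R$ gives

$$\mathbb E\min(|\gamma|,R)^2\le C\log R+o(1).\tag{12}$$

The function $\gamma_R=\gamma/(1-i\gamma/R)$ satisfies
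$$\mathrm{Im}\,\gamma_R=\frac{\mathrm{Im}\,\gamma+|\gamma|^2/R}{1+2\,\mathrm{Im}\,\gamma/R+|\gamma|^2/R^2}.$$
Evaluating at $i+i\eta$ shows that $|\mathbb E_E(\gamma_R-\gamma)|\le1/R$. Consequently
$$\mathbb E\big[\mathrm{Im}\,\gamma;\ |\gamma|>R\big]\le\frac2R\big(1+\mathbb E\min(|\gamma|,R)^2\big)\le\frac{C\log R}R+o(1).$$

Let $\mu_v$ be the spectral measure of $e_v$. Partition the line into intervals of length $\eta$, and let $\mathcal D$ be the union of those with $\mu_v(I)>2R\eta$. On such an interval $\mathrm{Im}\,\gamma\ge\mu_v(I)/(2\eta)>R$. Hence
$$\mathbb E\int_{\mathcal D}\frac{d\mu_v(t)}{1+t^2}\le\frac{C\log R}R+o(1).$$

Let $\mu$ collect the terms with $E_a\in\mathcal D$, and $\varphi$ the others. Cauchy-Schwarz gives the bound on $\|\mu\|$. Every remaining interval has $\mu_v$-mass at most $2R^7/N$. So at $z=E+w/N$ we have $\mathrm{Im}\,\varphi\le CR^7$ for $a=e_v$, and $(\mathrm{Im}\,\varphi)^2\le CR^7\,\mathrm{Im}\,a\cdot Ga$ in general. Now apply (5).

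Finally, (7) gives $\sum_{y\ne v}|G_{yy}-\Gamma_{yy}|\le1/\eta$. Thus (12), and the argument after it, hold for $\Gamma_{yy}$. ∎

By (5) and Lemma 3, $\mathrm{Im}\,G_{vv}$ and $\mathrm{Im}\,\Gamma_{yy}$ are uniformly integrable as $N\to\infty$. Moreover, with $K=R^8$,

$$K\,\mathbb P(|a\cdot Ge_v|>K/2)\le CR^{-1/3}+o(1).\tag{13}$$

**Lemma 4.** *Let $\hat x$ be a centered Gaussian vector on the vertices other than $v$, with covariance $1/N$ times the identity, independent of $\mathcal F$. It can be coupled to $x$ so that, at $z=E+w/N$,*
$$x\cdot\Gamma b-\hat x\cdot\Gamma b\to0,\qquad x\cdot\Gamma x-\hat x\cdot\Gamma\hat x\to0$$
*in probability, locally uniformly in $\mathrm{Im}\,w>0$.*

*Proof.* Tightness of the eigenvalue distribution makes $|g(i)|=1/|G_{vv}(i)|$ tight. Hence $\|\Gamma(i)b\|\le|g(i)|^{1/2}+\|x\|$ is tight. Averaging over $E$ shows that $g$, $\mathbf e\cdot\Gamma b$ and $\mathrm{Im}\,b\cdot\Gamma b$ are tight at $E+\zeta$, uniformly in $\zeta$.

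As in [7], split $\Gamma=\Gamma^{\rm near}+B$ according to whether an eigenvalue of the minor is within $\ell/N$ of $E$, where $\ell\ge2|w|$.

The expected number of near eigenvalues is $O(\ell)$. For their eigenvectors $u$, the projections $\sqrt N\,x\cdot u$ form a sum of independent vectors. Its squared mean has expectation $O(d\ell/N)$, and its covariance tends to the identity. Also $N\sum_uu(y)^2\le C_\ell\,\mathrm{Im}\,\Gamma_{yy}$, so uniform integrability gives the Lindeberg condition. By the conditional central limit theorem, these projections can be coupled to those of $\hat x$ with error $o(1)$. Since $N\sum_u(b\cdot u)^2\le C_\ell\,\mathrm{Im}\,b\cdot\Gamma b$ is tight, the near parts of the forms agree asymptotically.

For the far part, use $\|Ba\|\le C\|\Gamma(E+i\ell/N)a\|$. By (8), the conditional variances of $x\cdot Bb$ and $U_B$ are $O(1/\ell)$ in probability, and their means tend to zero. The same variance bound holds for $\hat x\cdot Bb$ and $\hat x\cdot B\hat x$, whose means are $0$ and $N^{-1}\mathrm{Tr}B$. It remains to show that
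$$d^{-1}\sum_rB_{y_ry_r}-N^{-1}\mathrm{Tr}B\to0.$$
With $\Gamma^{\rm near}$ in place of $B$, this is the law of large numbers for uniformly integrable variables. With $\Gamma$ in place of $B$, use Lemma 3. The $\varphi$ part has variance $O(R^7/d)$. The two averages of the other part are Stieltjes transforms of measures of expected norm $O(R^{-1/3})+o(1)$. Apply (5) and let $R\to\infty$.

Now let $\ell\to\infty$ sufficiently slowly. The convergence is locally uniform, because the Ward identity makes the $w$-derivatives of all four forms tight on compact sets. ∎

*Proof of Theorem 1.* Fix $w=w_1,\dots,w_q$ in the upper half-plane and put $w_{q+j}=\bar w_j$. Let
$$F=\psi(E)\,\Phi(s(w_1),\dots,s(w_q)),$$
with $\Phi\in C_c^\infty(\mathbb C^q)$ and $\psi$ continuous and compactly supported in the bulk. For $j\le2q$, let $F_j$ be the Wirtinger derivative of $F$ in $s(w_j)$, and let $G_j=G(E+w_j/N)$. Write $G=G_1$ and $P=x_v\cdot Ge_v$, and define

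$$\mathcal K_v=\Big[P+s(w)G_{vv}+\frac{(G^2)_{vv}}N\Big]F+\frac2{N^2}\sum_jF_j\,(GG_j^2)_{vv}.$$

Let $\chi=\chi_0(G_{vv}/K)\chi_0(P/K)$, where $K=R^8$ and the smooth cutoff $\chi_0$ equals one on the unit disk and zero outside radius 2. The terms containing $G^2$ or $GG_j^2$ are bounded by $C\,\mathrm{Im}\,G_{vv}$. Thus $\chi\mathcal K_v$ is bounded.

*The Gaussian row.* Replace $x$ by $\hat x$ and integrate by parts in $\mathbb E[\chi PF]$. Differentiation in $\hat x_y$ gives

$$\partial_yG_{yv}=-G_{yy}G_{vv}-G_{yv}^2,\qquad\partial_ys(w_j)=-\tfrac2N(G_j^2)_{vy},$$
$$\partial_yG_{vv}=-2G_{vv}G_{yv},\qquad\partial_yP=(1-P)G_{yv}-G_{vv}\,\hat x\cdot Ge_y .$$

The terms in which $\chi$ is not differentiated cancel the rest of $\mathbb E[\chi\mathcal K_v]$, up to $O(K^2/N)$ from the missing index $y=v$. The others are bounded by
$$CN^{-1}\big(\|Ge_v\|^2+\|Ge_v\|\,\|G\hat x\|\big)\,\mathbf 1\{K\le\max(|G_{vv}|,|P|)\le2K\}.$$
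On this event $\|Ge_v\|^2\le CKN$, and (5) gives $\mathbb E\|G\hat x\|^2\le CN$.

*Return to the sparse row.* By (7),
$$s=N^{-1}\mathrm{Tr}\,\Gamma-\partial_wg/g,\qquad G_{vv}=-1/g,\qquad P=x\cdot\Gamma h/g.$$
The remaining entries of $\mathcal K_v$ are divided differences of $G_{vv}$ in $w$. All these functions, and $g$, are tight. Lemma 4 therefore transfers (13) to the Gaussian row, and transfers $\mathbb E[\chi\mathcal K_v]$ back to the sparse row. Cauchy-Schwarz gives

$$|\mathbb E[\chi\mathcal K_v]|\le CR^{-1/6}+o(1).\tag{14}$$

*Averaging over $v$.* By uniform integrability, $\chi$ can be dropped, as $R\to\infty$, from the terms bounded by $C\,\mathrm{Im}\,G_{vv}$. For the others, let $X=G_{vv}$ or $P$. Let $X_*=s(w)$ or $|m(E)|^2-2s(w)\mathrm{Re}\,m(E)$ respectively, which is bounded where $F\ne0$. Split $X=\varphi+S_\mu$ by Lemma 3, and write $\langle\cdot\rangle$ for the average over $v$. Then

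$$\langle\chi X\rangle-X_*=-\langle(1-\chi)\varphi\rangle+\langle\chi S_\mu\rangle+\big(\langle\varphi\rangle-X_*\big).$$

The first term has $L^1$ norm at most $C(R^7/K)^{1/2}+o(1)$. Let $\delta$ be $\chi S_\mu$ or $(\langle\varphi\rangle-X_*)\mathbf 1_{F\ne0}$. By (5) and Lemma 1, $\mathbb P(|\delta|>u)\le CR^{-1/3}/u+o(1)$. Also $|\delta|$ is at most $2K$ plus a variable of second moment $O(R^7)$. Integrating the tail gives $\mathbb E|\delta|\le CR^{-1/3}\log R+o(1)$.

Letting $N\to\infty$ and then $R\to\infty$ in (14), we obtain

$$\mathbb E\Big[\big((s(w)-\mathrm{Re}\,m(E))^2+\pi^2\rho(E)^2+s'(w)\big)F+2\sum_jF_j\,\partial_{w_j}\frac{s(w)-s(w_j)}{w-w_j}\Big]\to0.\tag{15}$$

*Identification of the limit.* By (5), the Herglotz functions $s$ are tight for locally uniform convergence. Take a subsequential limit of $(E,s)$. The representing measures converge vaguely, so the limiting one is again a sum of unit masses.

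Since $\psi$ is arbitrary, the limit of (15) holds conditionally on almost every bulk energy. This is true first for a countable dense set of $\Phi$ and $w_j$, and then for all by continuity. Rescale $s$ to
$$\frac{s(w/\pi\rho(E))-\mathrm{Re}\,m(E)}{\pi\rho(E)}.$$
This gives (4) with compactly supported test functions in place of products.

All derivatives and divided differences in that identity are bounded by $C|t|$, where $t=s(w)$. By dominated convergence we may therefore take
$$\Phi=\bar t^{\,2}\phi,\qquad\phi=(1+|t|^2)^r(1+\varepsilon|t|^2)^{-r-2}.$$
The result is $\mathbb E|t|^4\phi\le C_r\mathbb E(1+|t|^3)\phi$, so $\mathbb E|t|^4\phi$ is bounded uniformly in $\varepsilon$. Thus $t$ has all moments, and dominated convergence gives (4) itself. By [5], on the bulk, $\Xi_E$ converges in law to a $\mathrm{Sine}_1$ process independent of $E$.

*A single matrix.* It suffices to prove (3) for continuous $f$ with compact support in the bulk. Shifting $E$ by $u/(N\rho(E))$ changes $f$ by $o(1)$ in $L^1$. So we may replace $\Psi(\Xi_E)$ by its average over the shifts $0\le u\le u_0$. This converges in law to the corresponding average over translates of $\mathrm{Sine}_1$. That process is mixing under translations [14], so the average tends in $L^1$ to $\mathbb E\Psi(\mathrm{Sine}_1)$ as $u_0\to\infty$. ∎

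*Proof of Theorem 2.* We verified (A1)–(A3) along subsequences with $p\to p_0$. The free convolution is then the semicircle law of variance $2(2-p_0)$, and rescaling gives (3). The least-squares deviation on $[0,L]$ is a continuous function of the configuration, which gives the claim on $\Delta_3(L)$.

For spacings, take $f\propto\rho$ on the interval and
$$\Psi(\Xi)=\sum_{t\in\Xi}\psi(t)\,\phi(\text{gap after }t),$$
with $\psi,\phi\ge0$ continuous and compactly supported and $\int\psi=1$. Applying (3) to truncations of $\Psi$ bounds the empirical mean of $\phi$ asymptotically from below by its GOE value. For probability measures, these lower bounds imply weak convergence. ∎

*Proof of Theorem 3.* Generate each target by proposing uniform vertices other than the owner until one is admissible. Let $\mathcal N_1$ be the staircase of the multigraph that accepts every first proposal. Its $Nk/2$ edges are independent.

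Moving one end of an edge is a perturbation with at most one positive and one negative eigenvalue, so it changes the staircase by at most one. Resampling an edge moves it with probability at most $2p$. The Efron-Stein inequality gives $\mathrm{Var}\,\mathcal N_1(E)\le Nkp/2$.

Similarly $|\mathcal N-\mathcal N_1|\le D$, the number of rejected first proposals. The conditional rejection probabilities sum to at most
$$\frac{pk}{2(N-1)}\sum_a(k+r_a)\le k^2p.$$
Hence $\mathbb ED^2\le k^2p+2(k^2p)^2$. Taking $B_1=1$ and $B_2=0$ gives $\Delta_3(I)\le Nkp+2\mathbb ED^2$, which is the first claim.

A DGOE matrix equals its traceless part plus $\xi/\sqrt{2N}$ times the identity, where $\xi$ is an independent standard Gaussian. Thus $\mathbb E[\xi\mathcal N(E)]=-\sqrt{N/2}\,\rho_N(E)$, where $\rho_N$ is the normalized mean density. Let $\Pi$ be the projection in $L^2(I,dE/|I|)$ onto the orthogonal complement of $1$ and $\bar{\mathcal N}$. Then
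$$\Delta_3(I)=\mathbb E\|\Pi\mathcal N\|^2\ge\|\mathbb E[\xi\,\Pi\mathcal N]\|^2=\tfrac N2\|\Pi\rho_N\|^2.$$

Suppose $\|\Pi\rho_N\|\to0$ along a subsequence on which $\Lambda$ converges. The limiting density is then an affine function of its own primitive on $I$, and so is exponential there. But it is the free convolution of a Gaussian with a possibly degenerate semicircle law, and is therefore positive and analytic on the whole line [9]. It would be exponential everywhere, which is impossible for a probability density. ∎

## Conclusion and Discussion

The recovery of GOE statistics reported numerically in [3] holds as a theorem throughout regime (2). The relevant parameter is $kp$, which counts shortcuts per vertex. The rewired fraction $p$ may tend to zero, so high clustering is compatible with GOE fluctuations. A subsequence argument also gives a statement at fixed degree: the error in (3), as $N\to\infty$, is arbitrarily small in probability for all fixed $k,p$ with $kp$ large enough. Since $H_0$ is restricted only by (A1), Theorem 1 applies equally to shortcuts added to other lattices and networks.

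Theorem 3 limits the proposed mapping onto the DGOE. With ensemble unfolding and $k$ fixed, the SW rigidity on macroscopic windows is at most $(kp+o(1))N$, while the DGOE rigidity stays above $cN$. No relation between $p$ and $\Lambda$ in which $\Lambda$ remains bounded as $p\to0$ can therefore hold at those ranges. This is an asymptotic statement and does not contradict the fits made at $N\le2000$.

We have not proved exact GOE statistics at bounded $kp$, which includes the smallest rewiring probabilities of [3], or at a fixed energy. Our convergence of $\Delta_3(L)$ is in distribution, not in mean, and carries no rate. The crossover in the range $1\ll L\ll N$ remains open.
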